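\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[cmtip,all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Aug}{\mathsf{Alg}^{\mathrm{aug}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\LMod}{\mathsf{LMod}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Epi}{\mathrm{Epi}}
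\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Susp}{\mathsf{S}}
\DeclareMathOperator{\BAR}{Bar}

\title{{\bf On epimorphisms of algebras over \\ the little cubes operads}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Epimorphisms of associative or commutative ring spectra are the same as smashing localizations.
We show that this fails for $E_n$-ring spectra whenever $1<n<\infty$,
and that it remains true if the source is an $E_{n+1}$-ring or if both rings are connective.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

Localizations of rings and ring spectra are commonly singled out in one of two ways.
One may ask that a map $A\to B$ be an epimorphism, so that extending over $B$ is a property of a map out of $A$.
Or one may ask that restriction of scalars be fully faithful, so that being a $B$-module is a property of an $A$-module.
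Maps of the second kind are the homological epimorphisms of Geigle and Lenzing \cite{GL}, and they correspond to smashing localizations of module categories \cite{NS}.
The two conditions say that the codiagonal and the multiplication,
\begin{equation}
\label{eq:two}
B\sqcup_A B\longrightarrow B
\qquad\text{and}\qquad
B\otimes_A B\longrightarrow B,
\end{equation}
respectively, are equivalences.

For commutative ring spectra the maps in \eqref{eq:two} coincide.
For associative dg algebras they do not, but Chuang and Lazarev proved that one is an equivalence if and only if the other is,
and asked whether this is an instance of a general categorical fact \cite[Theorem 4.4, Remark 4.2]{CL}.
Bambozzi has extended their theorem to associative algebras in additive monoidal $\infty$-categories, and has shown that it fails for monoids in spaces \cite{Bam}.
His introduction explains why the comparison matters for the notion of open immersion in noncommutative and analytic geometry.
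In a stable $\infty$-category the two conditions are thus known to agree for $E_1$-algebras and for $E_\infty$-algebras.
To our knowledge the comparison has been open for all the little cubes operads in between, and we settle it here.

Let $1<n<\infty$.
Every homological epimorphism of $E_n$-algebras is an epimorphism (Proposition \ref{prop:homepi}), but the converse is false.
Let $\Lambda$ be the $E_n$-algebra with three generators of degree $1-n$ and three cells imposing the relations
\begin{equation}
\label{eq:relations}
\{x_1,x_2\}=x_3,\qquad \{x_2,x_3\}=x_1,\qquad \{x_3,x_1\}=x_2
\end{equation}
on their Browder brackets.
Theorem \ref{thm:counter} shows that the augmentation of $\Lambda$ is an epimorphism which is not homological,
in every nonzero stable presentably symmetric monoidal $\infty$-category.
Replacing left modules by operadic modules does not repair the statement (Proposition \ref{prop:operadic}).
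On the other hand, an epimorphism of $E_n$-algebras is homological if its source alone admits an $E_{n+1}$-structure (Theorem \ref{thm:extra}),
or if its source and target are connective ring spectra (Theorem \ref{thm:connective}).
It follows that the poset of $E_m$-epimorphisms out of an $E_n$-algebra is independent of $m$ for $m<n$, and can be strictly larger for $m=n$ (Corollary \ref{cor:posets} and Theorem \ref{thm:counter}).
We do not classify the additional epimorphisms that occur for $m=n$.

The proof of Theorem \ref{thm:extra} rests on the description of the $E_n$-cotangent complex by Francis and Lurie \cite{Fra}, \cite{HA}.
Centralizers are used in a related way in Lurie's treatment of flat \'etale maps \cite[\S7.5]{HA}.
We compare a construction on algebras with its underlying counterpart term by term on a simplicial resolution, as is done for Bousfield (co)localizations in \cite[\S3]{GRSO}.
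The algebra $\Lambda$ imitates an acyclic $2$-complex: the epimorphisms of spaces are the acyclic maps \cite{Rap}, and acyclic algebras over operads are studied in \cite{CRS}.
One can think of $\Lambda$ as the higher enveloping algebra, in the sense of Knudsen \cite{Knu}, of an acyclic Lie algebra, although we construct it directly.

In \S\ref{sec:tensor} we show that epimorphisms are compatible with tensor products.
The two positive theorems are proved in \S\ref{sec:positive} and the counterexample is given in \S\ref{sec:negative}.
Appendix \ref{app:epi} contains the formal properties of epimorphisms.
Appendix \ref{app:En} states the results on cotangent complexes, centralizers and bar constructions that we quote.

\section{Epimorphisms and tensor products of algebras}
\label{sec:tensor}

Let $\cC$ be a stable presentable symmetric monoidal $\infty$-category with unit $\one$, whose tensor product preserves colimits in each variable.
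For $1\le n<\infty$ we write $\Alg_n=\Alg_n(\cC)$ for the $\infty$-category of $E_n$-algebras in $\cC$, and $\sqcup$ for pushouts in it.
It is presentable and symmetric monoidal, and its unit is initial.
The forgetful functor to $\cC$ is symmetric monoidal and conservative, and it preserves geometric realizations \cite[\S3.2]{HA}.
Dunn additivity \cite[Theorem 5.1.2.2]{HA} gives equivalences
$$
\Alg_{n+1}\simeq \Alg_{E_1}(\Alg_n)\simeq \Alg_{E_n}(\Alg_1).
$$
Relative tensor products refer to underlying associative algebras.
Epimorphisms are meant in the $\infty$-categorical sense recalled in Appendix \ref{app:epi}.

\begin{definition}
A map $f\colon A\to B$ in $\Alg_n$ is a \emph{homological epimorphism}, or simply \emph{homological}, if the multiplication $B\otimes_AB\to B$ is an equivalence.
\end{definition}

A tensor product of homological epimorphisms is homological, since
$$
(B\otimes B')\otimes_{A\otimes A'}(B\otimes B')\simeq (B\otimes_AB)\otimes(B'\otimes_{A'}B').
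$$

\begin{proposition}
\label{prop:homepi}
Every homological epimorphism in $\Alg_n$ is an epimorphism.
\end{proposition}
\begin{proof}
The case $n=1$ is in \cite{Bam}; here is a short argument.
The functor $A\mapsto \RMod_A$ embeds $\Alg_1$ fully faithfully in the presentable $\cC$-modules under $\cC$ \cite[Theorem 4.8.5.11]{HA}.
The $\cC$-linear colimit preserving functors $\RMod_A\to\mathcal{M}$ form the $\infty$-category $\LMod_A(\mathcal{M})$ \cite[Theorem 4.8.4.1]{HA}.
If $f\colon A\to B$ is homological, the restriction $\LMod_B(\mathcal{M})\to\LMod_A(\mathcal{M})$ is fully faithful, because the counit $B\otimes_AB\otimes_BM\to M$ is an equivalence.
Hence $f$ is an epimorphism.

For $n\ge 2$, regard $f$ as a map of $E_{n-1}$-algebras in $\Alg_1$.
Its tensor powers are homological, so they are epimorphisms in $\Alg_1$, and Lemma \ref{lem:lifting}(i) applies.
\end{proof}

A map $f\colon A\to B$ induces an adjunction $f_!\dashv f^*$ between operadic modules over $A$ and over $B$; see Appendix \ref{app:modules}.

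\begin{lemma}
\label{lem:unitmodule}
If $f\colon A\to B$ is an epimorphism in $\Alg_n$, then the map of operadic $B$-modules $f_!A\to B$ is an equivalence.
In particular, every epimorphism in $\Alg_1$ is homological.
\end{lemma}
\begin{proof}
The pushout of $f$ along itself is the identity of $B$.
Base change for the cotangent complex gives $L_{B/A}\simeq L_{B/B}\simeq 0$, and the first claim follows from Theorem \ref{thm:francis}.
For $n=1$ operadic modules are bimodules, and $f_!A=B\otimes_AB$.
\end{proof}

The last sentence of the lemma is the theorem of \cite{CL} and \cite{Bam} in our setting.
For $n\geq 2$ the module $f_!A$ is no longer $B\otimes_AB$, and we use the lemma through the following consequence.

\begin{proposition}
\label{prop:pushout}
If $f\colon A\to B$ is an epimorphism in $\Alg_n$, then for every $W$ in $\Alg_n$ the square
$$
\xymatrix{
A\ar[r]^-{f}\ar[d] & B\ar[d]\\
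W\otimes A\ar[r]^-{W\otimes f} & W\otimes B
}
$$
is a pushout in $\Alg_n$.
\end{proposition}
\begin{proof}
Map the square into an algebra $Y$ and pass to fibers over a point $g\in\Map(B,Y)$.
We must show that
$$
\Map_{B/}(W\otimes B,Y)\longrightarrow \Map_{A/}(W\otimes A,Y)
$$
is an equivalence.
By Theorem \ref{thm:centralizer} this is obtained by applying $\Map(W,-)$ to the map of centralizers $\mathfrak{Z}(g)\to\mathfrak{Z}(gf)$ that classifies
$\mathfrak{Z}(g)\otimes A\to\mathfrak{Z}(g)\otimes B\to Y$.
By the same theorem, the underlying map in $\cC$ is the restriction
$$
\Mor_B(B,Y)\longrightarrow \Mor_A(A,f^*Y)\simeq\Mor_B(f_!A,Y).
$$
It is an equivalence by Lemma \ref{lem:unitmodule}.
\end{proof}

\section{Epimorphisms that are localizations}
\label{sec:positive}

\subsection{Algebras with an additional multiplication}

The aim of this subsection is to identify the pushout $B\sqcup_AB$ with $B\otimes_AB$ when $A$ is an $E_{n+1}$-algebra.
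No such structure is assumed on $B$ or on the map.

Fix a map $f\colon A\to B$ in $\Alg_n$.
Let $\mathcal{E}$ be the $\infty$-category of $E_n$-algebras $C$ equipped with two maps $l,r\colon A\to C$.
We regard such a $C$ as an $A$-bimodule, with $A$ acting on the left through $l$ and on the right through $r$.
The colimit $B\sqcup_AC\sqcup_AB$ is likewise a $B$-bimodule, and it receives a map of $A$-bimodules from $C$.
We obtain a map of $B$-bimodules
$$
\theta_C\colon B\otimes_AC\otimes_AB\longrightarrow B\sqcup_AC\sqcup_AB,
$$
natural in $C\in\mathcal{E}$.

\begin{lemma}
\label{lem:theta}
The objects $C$ of $\mathcal{E}$ for which $\theta_C$ is an equivalence are closed under geometric realizations.
If $f$ is an epimorphism, they include $A\otimes W\otimes A$ for every $W$ in $\Alg_n$, where $l$ and $r$ are the inclusions of the outer factors.
\end{lemma}
\begin{proof}
Since $\Delta^{\mathrm{op}}$ is weakly contractible, geometric realizations in $\mathcal{E}$ are computed in $\Alg_n$, and they commute with $B\sqcup_A-\sqcup_AB$.
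They are preserved by the forgetful functor to $\cC$, hence also by the one to $A$-bimodules.
So the source and the target of $\theta$ preserve geometric realizations as functors to $\cC$.

Let $C=A\otimes W\otimes A$.
Two applications of Proposition \ref{prop:pushout} identify $B\sqcup_AC\sqcup_AB$ with $B\otimes W\otimes B$,
in such a way that the map from $C$ is $f\otimes W\otimes f$ and the two maps from $B$ are the outer inclusions.
Now $C$ is the free $A$-bimodule on the object $W$, and $B\otimes W\otimes B$ is the free $B$-bimodule on $W$.
The map $\theta_C$ is the identity on $W$, so it is an equivalence.
\end{proof}

\begin{theorem}
\label{thm:extra}
Let $f\colon A\to B$ be an epimorphism in $\Alg_n$.
If the $E_n$-structure of $A$ extends to an $E_{n+1}$-structure, then $f$ is homological.
\end{theorem}
\begin{proof}
By assumption $A$ is an associative algebra in $\Alg_n$.
Its two-sided bar resolution is a simplicial object $C_\bullet$ of $\Alg_n$ with $C_j=A\otimes A^{\otimes j}\otimes A$.
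It has a split augmentation to $A$, so $|C_\bullet|\simeq A$.
As $[0]$ is initial in $\Delta^{\mathrm{op}}$, the two inclusions $A\to A\otimes A=C_0$ lift $C_\bullet$ to a simplicial object of $\mathcal{E}$.
The degeneracies insert units, so in each degree $l$ and $r$ are the outer inclusions.
By unitality the realization in $\mathcal{E}$ is $(A,\mathrm{id},\mathrm{id})$.
Lemma \ref{lem:theta} now shows that
$$
\theta_A\colon B\otimes_AB\longrightarrow B\sqcup_AB
$$
is an equivalence.

The composite of $\theta_A$ with $B\otimes_Af\colon B\to B\otimes_AB$ is the first coprojection, which is an equivalence because $f$ is an epimorphism.
Hence $B\otimes_Af$ is an equivalence, and so is its left inverse, the multiplication.
\end{proof}

For an $E_n$-algebra $A$ and $1\le m\le n$, let $\Epi_m(A)$ be the full subcategory of $(\Alg_m)_{A/}$ spanned by the epimorphisms.
Its mapping spaces are empty or contractible, so we treat it as a poset.

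\begin{corollary}
\label{cor:posets}
Let $A$ be an $E_n$-algebra and $1\le m\le n$.
The forgetful functor identifies the subposet of homological epimorphisms in $\Epi_m(A)$ with $\Epi_1(A)$.
Consequently
$$
\Epi_1(A)\cong\Epi_2(A)\cong\cdots\cong\Epi_{n-1}(A)\subseteq\Epi_n(A).
$$
\end{corollary}
\begin{proof}
For $m=1$ the first claim is Lemma \ref{lem:unitmodule}.
Let $m\ge2$ and regard $E_m$-algebras as $E_{m-1}$-algebras in $\Alg_1$.
The forgetful map is defined by Proposition \ref{prop:homepi}, and it reflects the order by Lemma \ref{lem:lifting}(i).

For surjectivity, let $g\colon A\to B$ be an epimorphism in $\Alg_1$.
By Proposition \ref{prop:pushout}, the algebra $B^{\otimes j}$ is obtained from $A^{\otimes j}$ by pushing out $g$ along each of the $j$ inclusions $A\to A^{\otimes j}$.
In particular $g^{\otimes j}$ is an epimorphism.
An operation $\mu\colon A^{\otimes j}\to A$ of $E_{m-1}$ restricts to the identity along each inclusion, because $E_{m-1}(0)$ and $E_{m-1}(1)$ are contractible.
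Thus $g\mu$ factors through $g^{\otimes j}$, and Lemma \ref{lem:lifting}(ii) lifts $g$ to $\Alg_m$.
The lift is homological, hence an epimorphism.

The last assertion follows from Theorem \ref{thm:extra}.
\end{proof}

\begin{remark}
In particular, if $A$ is a commutative ring spectrum, then for every $m$ the $E_m$-epimorphisms out of $A$ are exactly its smashing localizations.
Also, a map of $E_n$-algebras with $n\ge2$ is homological if and only if its underlying map of $E_{n-1}$-algebras is an epimorphism.
\end{remark}

\subsection{Connective algebras}

Next we replace the additional multiplication by a connectivity hypothesis.
The bar construction preserves epimorphisms and lowers $n$ by one, which allows an induction.

\begin{lemma}
\label{lem:nakayama}
A homological epimorphism $X\to Y$ of connective ring spectra which is an isomorphism on $\pi_0$ is an equivalence.
\end{lemma}
\begin{proof}
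The cofiber $N$ is a connective left $X$-module with $Y\otimes_XN\simeq0$.
If $\pi_dN$ were its lowest nonzero homotopy group, then $\pi_d(Y\otimes_XN)=\pi_0Y\otimes_{\pi_0X}\pi_dN=\pi_dN$ would be nonzero.
\end{proof}

\begin{theorem}
\label{thm:connective}
Let $k$ be a connective commutative ring spectrum and $f\colon A\to B$ an epimorphism in $\Alg_n(\Mod_k)$.
If $A$ and $B$ are connective, then $f$ is homological.
\end{theorem}
\begin{proof}
We argue by induction on $n$, for all $k$ at once.
The case $n=1$ is Lemma \ref{lem:unitmodule}.
Let $n\geq2$, and put $R=\pi_0A$ and $S=\pi_0B$.
Discrete $E_n$-algebras over $k$ are commutative $\pi_0k$-algebras.
Testing $f$ against these shows that $R\to S$ is an epimorphism of commutative $\pi_0k$-algebras, that is, $S\otimes_RS\cong S$.

Put $P=B\otimes_AB$, so that $\pi_0P=S\otimes_RS$.
We claim that the left and right actions of $S$ on $\pi_*P$ agree.
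The bimodule $P$ can be formed in $\Alg_{n-1}$, and $n-1\ge1$.
So $P$ is a ring spectrum, and the actions $B\otimes P\to P$ and $P\otimes B\to P$ are ring maps.
For $b\in S$ and $z\in\pi_*P$ this gives
$$
b\cdot z=(b\cdot1)z,\qquad z\cdot b=(1\cdot b)z.
$$
The claim follows since $b\cdot 1=1\cdot b$ in $S\otimes_RS$.

The truncation $B\to S$ makes $A_S=S\otimes_kA$ and $B_S=S\otimes_kB$ augmented $E_n$-algebras over the commutative ring $S$.
Extension of scalars and the bar construction preserve pushouts (Theorem \ref{thm:bar}(i)).
Hence
\begin{equation}
\label{eq:barmap}
S\otimes_{A_S}S\longrightarrow S\otimes_{B_S}S
\end{equation}
is an epimorphism in $\Alg_{n-1}(\Mod_S)$.
Both sides are connective with $\pi_0$ equal to $S$.
By the induction hypothesis and Lemma \ref{lem:nakayama}, the map \eqref{eq:barmap} is an equivalence.

Now \eqref{eq:barmap} is the image of the multiplication $P\to B$ under the exact functor
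$$
\Phi(M)=S\otimes_{B_S}(S\otimes_kM)\otimes_{B_S}S
$$
on $B$-bimodules.
So $\Phi(J)\simeq0$, where $J$ is the fiber of $P\to B$.
The multiplication has a section as a map of spectra, so $J$ is connective and $\pi_*J$ is a sub-bimodule of $\pi_*P$.
Suppose $\pi_dJ$ is the lowest nonzero homotopy group of $J$.
Then $\pi_d\Phi(J)$ is the quotient of $\pi_dJ$ by the elements $b\cdot z-z\cdot b$.
These vanish by the claim, so $\pi_d\Phi(J)\ne0$, a contradiction.
Hence $J\simeq0$.
\end{proof}

\section{Epimorphisms that are not localizations}
\label{sec:negative}

Throughout this section $2\le n<\infty$.
An augmented $E_n$-algebra $X$ has a suspension $\Susp X=\one\sqcup_X\one$ and a bar construction $\BAR X=\one\otimes_X\one$.
Its augmentation is an epimorphism if and only if $\Susp X\simeq\one$, and it is homological if and only if $\BAR X\simeq\one$.
We separate the two conditions by means of the Browder bracket, which is killed by $\Susp$ and survives $\BAR$.
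We use the free algebra functor $F_n$, the augmentation ideal $\overline{X}$, and the natural maps
$$
s\colon\Sigma\overline{X}\longrightarrow\overline{\Susp X},
\qquad
\sigma\colon\Sigma\overline{X}\longrightarrow\overline{\BAR X}
$$
of Appendix \ref{app:bar}.
These are maps in $\cC$, so they are additive on homotopy groups.

\subsection{Suspensions of the Browder bracket}

We work in spectra, and write $\Sym$ for the free commutative algebra.
Let $V_m=\Sph^{1-m}\oplus\Sph^{1-m}$, so that $\Sigma V_m=V_{m-1}$.
Give the two summands the weights $(1,0)$ and $(0,1)$; all constructions in this subsection can be carried out in bigraded spectra.
Since $E_m(2)\simeq S^{m-1}$, the weight $(1,1)$ part of the canonical map $F_m(V_m)\to\Sym(V_m)$ is the projection
$$
\Sigma^\infty_+S^{m-1}\otimes\Sph^{2-2m}\longrightarrow\Sph^{2-2m}.
$$
Its fiber is $\Sph^{1-m}$.
The inclusion of the fiber defines, up to sign, a class $\beta_m\in\pi_{1-m}\overline{F_m(V_m)}$.
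By construction it dies in $\Sym(V_m)$.

\begin{lemma}
\label{lem:killed}
The class $s(\beta_n)$ is zero.
\end{lemma}
\begin{proof}
The class lies in degree $2-n$ and weight $(1,1)$ of $\Susp F_n(V_n)\simeq F_n(\Sigma V_n)$.
In this weight the fiber of $F_n(\Sigma V_n)\to\Sym(\Sigma V_n)$ is $\Sph^{3-n}$, and $\pi_{2-n}\Sph^{3-n}=0$.
So it suffices to show that $s(\beta_n)$ dies in $\Sym(\Sigma V_n)$.
The latter is the suspension of $\Sym(V_n)$ in augmented commutative algebras.
Hence the map in question factors as
$$
\Susp F_n(V_n)\longrightarrow\Susp\,\Sym(V_n)\longrightarrow\Sym(\Sigma V_n),
$$
as one checks on generators.
By naturality of $s$, the first map sends $s(\beta_n)$ to $s(0)=0$.
\end{proof}

By Lemma \ref{lem:barfree} we have $\BAR^{n-1}F_n(V_n)\simeq F_1(V_1)$, and $\pi_0F_1(V_1)$ is the free ring $\Z\langle x,y\rangle$.
The next lemma is a form of the suspension formula for Browder brackets in \cite{Coh}.
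We include a proof because our generators have negative degree.

\begin{lemma}
\label{lem:survives}
We have $\sigma^{n-1}(\beta_n)=\pm(xy-yx)$ in $\Z\langle x,y\rangle$.
\end{lemma}
\begin{proof}
Write $T_m$ for the weight $(1,1)$ part of $F_m(V_m)$.
Since $T_1=\Sph\oplus\Sph$, we may compute in integral homology.
For $m\ge2$ the group $H_{1-m}(T_m)$ is infinite cyclic on $\beta_m$.
The skeletal filtration of $\BAR F_m(V_m)\simeq F_{m-1}(V_{m-1})$ gives a cofiber sequence
$$
\Sigma T_m\stackrel{\sigma}{\longrightarrow}T_{m-1}\longrightarrow\Sph^{4-2m}\oplus\Sph^{4-2m}.
$$
For $m\geq2$ the third term has no homology in degree $3-m$, so we get an exact sequence
$$
0\longrightarrow H_{1-m}(T_m)\stackrel{\sigma}{\longrightarrow}H_{2-m}(T_{m-1})\longrightarrow H_{2-m}(\Sph^{4-2m}\oplus\Sph^{4-2m}).
$$
If $m\geq3$ the last group vanishes, and $\sigma(\beta_m)=\pm\beta_{m-1}$ in homology.
If $m=2$ the last group is torsion free, and $\sigma(\beta_2)=a\,xy+b\,yx$ with $a$ and $b$ coprime.
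This class dies in $\pi_0\BAR\Sym(V_2)=\pi_0\Sym(V_1)=\Z[x,y]$, because $\beta_2$ dies in $\Sym(V_2)$.
Hence $a+b=0$ and $a=\pm1$.
\end{proof}

Choose the sign of $\beta_n$ so that $\sigma^{n-1}(\beta_n)=xy-yx$.
If $X$ is an augmented $E_n$-ring spectrum and $a,b\in\pi_{1-n}\overline{X}$,
let $\{a,b\}$ be the image of $\beta_n$ under the map $F_n(V_n)\to X$ classifying $a$ and $b$.
By naturality, the two lemmas give
\begin{equation}
\label{eq:formulas}
s\{a,b\}=0,
\qquad
\sigma^{n-1}\{a,b\}=[\sigma^{n-1}a,\sigma^{n-1}b],
\end{equation}
where the right hand side is the commutator in the ring $\pi_0\BAR^{n-1}X$.

\subsection{An acyclic algebra}

Let $F$ be the free augmented $E_n$-ring spectrum on classes $x_i$ of degree $1-n$, indexed by $i\in\Z/3$.
Define $\varphi\colon F\to F$ by
$$
\varphi(x_i)=x_i-\{x_{i+1},x_{i+2}\}.
$$
Let $\Lambda$ be the cofiber of $\varphi$ in augmented $E_n$-ring spectra, that is, the pushout of $\varphi$ along the augmentation $F\to\Sph$.
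This is the algebra presented by \eqref{eq:relations}.
We write $\Lambda_\cC$ for its image under the colimit preserving symmetric monoidal functor $\Sp\to\cC$.
This functor commutes with pushouts of algebras and with bar constructions.

\begin{theorem}
\label{thm:counter}
Let $2\le n<\infty$.
The augmentation $\Lambda_\cC\to\one$ is an epimorphism in $\Alg_n(\cC)$.
If $\cC$ is nonzero, it is not homological.
\end{theorem}
\begin{proof}
The algebra $\Susp F$ is free on the classes $s(x_i)$.
By \eqref{eq:formulas} the map $\Susp\varphi$ sends each $s(x_i)$ to itself, so it is an equivalence.
Suspension preserves cofibers, so $\Susp\Lambda\simeq\Sph$.
It follows that $\Susp\Lambda_\cC\simeq\one$, which is the first claim.

Put $U=\BAR^{n-1}\Lambda$.
By Lemma \ref{lem:barfree}, $T=\BAR^{n-1}F$ is the free associative ring spectrum on the degree zero classes $t_i=\sigma^{n-1}(x_i)$.
By Theorem \ref{thm:bar}(i) and \eqref{eq:formulas}, $U$ is the pushout in $\Alg_1(\Sp)$ of the augmentation $T\to\Sph$ and the map
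$$
\psi\colon T\longrightarrow T,\qquad \psi(t_i)=t_i-[t_{i+1},t_{i+2}].
$$
Let $M_i$ be the integer matrix of the cross product $v\mapsto e_i\times v$ on $\Z^3$.
These matrices satisfy $[M_{i+1},M_{i+2}]=M_i$.
Define $\rho\colon T\to\End(\Sph^{\oplus3})$ by $\rho(t_i)=M_i$.
The composite $\rho\psi$ kills the free generators, so it factors through the augmentation.
Hence $\rho$ extends to a map of associative algebras $U\to\End(\Sph^{\oplus3})$.

Suppose that $\Lambda_\cC\to\one$ is homological.
Then $\BAR\Lambda_\cC\simeq\one$.
Since $n\geq2$, the augmentation of $U_\cC=\BAR^{n-1}\Lambda_\cC$ is an equivalence as well.
The map $t_1\colon\one\to U_\cC$ factors through the augmentation ideal, so it is null.
Therefore $M_1$ is the zero endomorphism of $\one^{\oplus3}$.
One of its entries is $1$, so $\one\simeq0$ and $\cC$ is zero.
\end{proof}

\begin{remark}
The map $\Lambda\to\Sph$ shows that Theorem \ref{thm:connective} fails if only the target is connective.
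It also fails if only the source is connective.
Let $k=\Z[u]$ with $u$ of degree $2$, and $K=k[u^{-1}]$.
After multiplying the generators and relations of $K\otimes\Lambda$ by large powers of $u$, they lie in nonnegative degrees and are defined over $k$.
They then present a connective $E_n$-algebra $A$ over $k$ with $A[u^{-1}]\simeq K\otimes\Lambda$.
The composite $A\to A[u^{-1}]\to K$ is an epimorphism, while $K\otimes_AK\simeq K\otimes_{A[u^{-1}]}K\to K$ is not an equivalence.
\end{remark}

\subsection{Operadic modules}

One could instead call a map homological if restriction of operadic modules along it is fully faithful.
This condition makes sense over any operad.
It holds for epimorphisms of associative and of commutative algebras, where the operadic modules are bimodules and modules, respectively.
The algebra $\Lambda$ rules out this version of the comparison too.

\begin{proposition}
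\label{prop:operadic}
Let $\cC=\Mod_\R$ and $2\le n<\infty$.
Restriction of operadic modules along the epimorphism $\Lambda_\cC\to\R$ is not fully faithful.
\end{proposition}
\begin{proof}
The operad $E_n$ is formal over $\R$, including its nullary operation \cite{LV}.
By rectification \cite{Hin}, $\Alg_n(\cC)$ is therefore presented by unital dg Poisson algebras with bracket of degree $n-1$.
The tangent category at a cofibrant algebra, which is its $\infty$-category of operadic modules, is the derived category of its enveloping algebra \cite{HNP}.
The class $\beta_n$ corresponds to a nonzero multiple of the Poisson bracket.
After rescaling the generators, $\Lambda_\cC$ corresponds to the cofibrant algebra $\Sym(\mathfrak{g}[1-n])$,
where $\mathfrak{g}$ is the free graded Lie algebra on classes $t_i$ of degree $0$ and $r_i$ of degree $1$, with differential
$$
dr_i=t_i-[t_{i+1},t_{i+2}].
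$$
A Poisson module over this algebra is given by commuting multiplication operators for the elements of $\mathfrak{g}[1-n]$, together with a compatible action of $\mathfrak{g}$.
So the enveloping algebra is that of the semidirect product $\mathfrak{h}=\mathfrak{g}\ltimes\mathfrak{g}[1-n]$, in which the ideal is abelian.

If restriction were fully faithful, the counit $\R\otimes_{U(\mathfrak{h})}\R\to\R$ would be an equivalence.
The Chevalley--Eilenberg complex gives
$$
H_*(\R\otimes_{U(\mathfrak{h})}\R)=\bigoplus_{j\geq0}H_*\bigl(\mathfrak{g};\Sym^j(\mathfrak{g}[2-n])\bigr),
$$
and the summands with $j>0$ lie in the kernel of the counit.
The dg Lie algebra $\mathfrak{g}$ is connective, and $\mathfrak{s}=H_0\mathfrak{g}$ is $\R^3$ with the cross product.
For $n$ even, the bottom homology group of the summand $j=2$ is the space of $\mathfrak{s}$-coinvariants of $\Sym^2\mathfrak{s}$.
It is nonzero because the scalar product is invariant.
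For $n$ odd, the bottom group of the summand $j=3$ is the space of coinvariants of $\bigwedge^3\mathfrak{s}$.
It is nonzero because the determinant is invariant.
\end{proof}

\appendix

\section{Preliminaries on epimorphisms}
\label{app:epi}

A map of spaces is a \emph{monomorphism} if its fibers are empty or contractible.
A map $f\colon A\to B$ in an $\infty$-category is an \emph{epimorphism} if $\Map(B,Y)\to\Map(A,Y)$ is a monomorphism for every $Y$.
In the presence of pushouts this means that the codiagonal $B\sqcup_AB\to B$, or equivalently either coprojection, is an equivalence.
Thus epimorphisms are stable under composition and pushout, and are preserved by functors that preserve pushouts.
A map of augmented algebras is an epimorphism if and only if the underlying map of algebras is, since pushouts in a slice are computed on underlying objects.

\begin{lemma}
\label{lem:lifting}
Let $\cD$ be a symmetric monoidal $\infty$-category, $m\geq1$, and $g\colon X\to Y$ a map in $\cD$ all of whose tensor powers are epimorphisms.
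\begin{itemize}
\item[{\rm (i)}] If $g$ is a map of $E_m$-algebras, then it is an epimorphism of $E_m$-algebras.
Moreover, a map of $E_m$-algebras $X\to Z$ factors through $g$ if its underlying map does.
\item[{\rm (ii)}] If $X$ is an $E_m$-algebra and $g\mu$ factors through $g^{\otimes j}$ for every operation $\mu\colon X^{\otimes j}\to X$,
then $g$ lifts to a map of $E_m$-algebras with source $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Algebras form a full subcategory of the functors $E_m^\otimes\to\cD^\otimes$ over finite pointed sets.
By the end formula \cite[Proposition 5.1]{GHN}, the space of algebra maps $X\to Z$ is a limit, over the twisted arrow category of $E_m^\otimes$,
of finite products of spaces $\Map_\cD(X^{\otimes j},Z)$.
The map $g$ induces a monomorphism on each term.
So each fiber of $\Map(Y,Z)\to\Map(X,Z)$ is a limit of spaces that are empty or contractible, and is itself empty or contractible.
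If the underlying map of $X\to Z$ factors through $g$, all these spaces are contractible.
This proves (i).

For (ii), give $\cD'=\mathrm{Fun}(\Delta^1,\cD)$ the pointwise tensor product, and consider the source functor $\cD'\to\cD$.
The map
$$
\Map_{\cD'}(g^{\otimes j},g)\longrightarrow\Map_\cD(X^{\otimes j},X)
$$
is a base change of $\Map_\cD(Y^{\otimes j},Y)\to\Map_\cD(X^{\otimes j},Y)$.
Hence it is a monomorphism, and by assumption its image contains every operation.
Let $\mathcal{P}$ be the full subcategory of $E_m^\otimes\times_{\cD^\otimes}\cD'^{\otimes}$ on the objects $(\langle j\rangle,(g,\ldots,g))$.
The projection $\mathcal{P}\to E_m^\otimes$ is essentially surjective, and we have just seen that it is fully faithful.
Its inverse gives a functor $E_m^\otimes\to\cD'^{\otimes}$ lifting $X$.
The unique lift of an inert map has components $\mathrm{id}_g$, so it is inert.
The functor is therefore an $E_m$-algebra structure on $g$.
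\end{proof}

\section{Algebras over the little cubes operads}
\label{app:En}

We keep the assumptions on $\cC$ from \S\ref{sec:tensor}.

\subsection{Modules, cotangent complexes and centralizers}
\label{app:modules}

The operadic modules over an $E_n$-algebra $A$ form a stable presentable $\infty$-category, equivalent to the stabilization of $(\Alg_n)_{/A}$ \cite[\S7.3.4]{HA}.
It is tensored over $\cC$, and $\Mor_A(-,-)$ denotes its $\cC$-valued mapping objects.
For $f\colon A\to B$, the restriction functor $f^*$ has a $\cC$-linear left adjoint $f_!$.
Let $U_A$ be the free operadic module on $\one$ and $L_A$ the cotangent complex.
The relative cotangent complex $L_{B/A}$ is the cofiber of $f_!L_A\to L_B$.
It commutes with base change along pushout squares of algebras \cite[Proposition 7.3.3.7]{HA}.

\begin{theorem}
\label{thm:francis}
There is a cofiber sequence of operadic modules $U_A\to A\to\Sigma^nL_A$, natural in $A$.
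For every $f\colon A\to B$, the cofiber of $f_!A\to B$ is $\Sigma^nL_{B/A}$.
\end{theorem}
\begin{proof}
For the first statement see \cite[Theorem 2.26]{Fra}, or \cite[Theorem 7.3.5.1]{HA} and the remarks following it.
The second follows because $f_!U_A\to U_B$ is an equivalence.
\end{proof}

\begin{theorem}
\label{thm:centralizer}
For every map $g\colon A\to Y$ in $\Alg_n$ there are an $E_n$-algebra $\mathfrak{Z}(g)$ and a map $\mathfrak{Z}(g)\otimes A\to Y$ of $E_n$-algebras under $A$ inducing equivalences
$$
\Map(W,\mathfrak{Z}(g))\simeq\Map_{A/}(W\otimes A,Y)
$$
for all $W$ in $\Alg_n$.
Regarded as a map of operadic $A$-modules, it identifies $\mathfrak{Z}(g)$ with $\Mor_A(A,Y)$.
\end{theorem}
\begin{proof}
See \cite[Corollary 5.3.1.15, Theorem 5.3.1.30]{HA}.
\end{proof}

\subsection{Suspensions and bar constructions}
\label{app:bar}

For $n\geq0$ let $\Aug_n$ be the pointed $\infty$-category of augmented $E_n$-algebras, and write $\overline{X}$ for the fiber of the augmentation of $X$.
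The functor $X\mapsto\overline{X}$ has the left adjoint
$$
F_n(V)=\bigoplus_{j\geq0}\bigl(\Sigma^\infty_+E_n(j)\otimes V^{\otimes j}\bigr)_{h\Sigma_j}.
$$
The square defining the suspension $\Susp X=\one\sqcup_X\one$ gives a natural map $s\colon\Sigma\overline{X}\to\overline{\Susp X}$.
Since $F_n$ preserves colimits, $s$ induces an equivalence $F_n(\Sigma V)\simeq\Susp F_n(V)$.

For $n\geq1$ an object $X$ of $\Aug_n$ is an associative algebra in $\Aug_{n-1}$, so $\BAR X=\one\otimes_X\one$ is an object of $\Aug_{n-1}$.
The skeletal filtration of $\overline{\BAR X}$ has quotients $\Sigma^j\overline{X}^{\otimes j}$ for $j\geq1$.
Its first step is the natural map $\sigma\colon\Sigma\overline{X}\to\overline{\BAR X}$.

\begin{theorem}
\label{thm:bar}
Let $n\geq1$.
\begin{itemize}
\item[{\rm (i)}] The functor $\BAR\colon\Aug_n\to\Aug_{n-1}$ preserves colimits.
\item[{\rm (ii)}] For every $V$ in $\cC$ there is an equivalence $\BAR^nF_n(V)\simeq\one\oplus\Sigma^nV$.
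\end{itemize}
\end{theorem}
\begin{proof}
The monoidal $\infty$-category $\Aug_{n-1}$ is complete and cocomplete, and its unit is a zero object.
By \cite[Theorem 5.2.2.17, Remark 5.2.2.19]{HA}, $\BAR$ lifts to a left adjoint with values in coalgebras in $\Aug_{n-1}$.
The forgetful functor from coalgebras preserves colimits, which gives (i).
Part (ii) is \cite[Proposition 5.2.3.15]{HA}.
\end{proof}

\begin{lemma}
\label{lem:barfree}
For $n\geq2$ the map $F_{n-1}(\Sigma V)\to\BAR F_n(V)$ induced by $\sigma$ is an equivalence.
\end{lemma}
\begin{proof}
This is well known, and we deduce it from Theorem \ref{thm:bar}(ii).
We may work in graded objects of $\cC$ and give $V$ weight one.
Consider a map of augmented algebras whose augmentation ideals have positive weights, and suppose it is an equivalence in weights less than $w$.
By the skeletal filtration the same holds for its bar construction, and in weight $w$ the cofiber is replaced by its suspension.
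In particular $\BAR$ is conservative on such algebras.

The map in the statement is an equivalence in weights at most one, hence so is its image under $\BAR^{n-1}$.
By Theorem \ref{thm:bar}(ii), the source and target of this image vanish in higher weights.
So the image is an equivalence, and the lemma follows by conservativity.
\end{proof}

\end{document}
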